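\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Divisors with torsion normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth divisor with torsion normal bundle need not have a multiple that moves. We show that on a complex projective manifold this happens in only two ways: either the divisor comes from a surface, or, after a cyclic cover, it is pulled back from Serre's example over an abelian variety. It follows that the curves disjoint from such a divisor sweep out a closed subset of its complement, in contrast with the example of Lesieutre and Ottem. It also follows that the divisor is a leaf of a foliation unless it comes from a surface.
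\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a smooth connected divisor on a smooth complex projective variety $X$ of dimension $n\ge2$. If a multiple of $D$ is a fiber of a map to a curve, then the normal bundle $N=\cO_D(D)$ is torsion. The converse fails, by an example of Serre \cite[VI.3.2]{hartshorne} that makes sense in every dimension. Take a nonsplit extension
\[
0\to\cO_A\to V\to\cO_A\to0
\]
on an abelian variety $A$, and let $\Sigma\subset\PP(V)$ be the corresponding section. Its normal bundle is trivial, but no multiple of it moves. We call $(\PP(V),\Sigma)$ a \emph{Serre pair}. On surfaces there are many more examples, obtained by blowing up points on a curve.

The problem of moving such divisors was studied by Neeman \cite{neeman} and Totaro \cite{totaro1,totaro2}. It led Totaro to ask whether a nef divisor can have degree zero on a countably infinite set of curves. Lesieutre and Ottem \cite{lo} showed that it can: they found a smooth nef divisor on a threefold whose complement contains a countable, Zariski dense set of complete curves. The normal bundle of their divisor is not numerically trivial, so the example says nothing about the divisors with which the subject began.

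\begin{question*}
Which smooth divisors have torsion normal bundle, and what are the curves disjoint from them?
\end{question*}

We show that, beyond surfaces, Serre's example is essentially the only one.

\begin{theorem}\label{main}
Let $D$ be a smooth connected divisor with torsion normal bundle on a smooth complex projective variety $X$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] A multiple of $D$ is a fiber of a morphism from $X$ to a curve.
\item[(b)] There is a dominant, almost holomorphic map from $X$ to a surface whose general fiber is disjoint from $D$.
\item[(c)] There are a Serre pair $(\PP(V),\Sigma)$ and morphisms
\[
X\xleftarrow{\ \pi\ }X'\xrightarrow{\ \varphi\ }\PP(V)
\]
such that $\varphi^*\Sigma$ is a positive multiple of $\pi^*D$. Here $X'$ is a resolution of a cyclic cover of $X$, and $\pi$ is \'etale over a neighborhood of $D$.
\end{enumerate}
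\end{theorem}

(A rational map is almost holomorphic if it restricts to a proper morphism between dense open sets.) In particular, the phenomenon of \cite{lo} does not occur for these divisors in any dimension.

\begin{corollary}\label{closed}
The union of the complete curves in $X-D$ is Zariski closed in $X-D$. The set of such curves is finite or uncountable.
\end{corollary}

Claudon, Loray, Pereira and Touzet \cite{clpt} studied when $D$ is a compact leaf, meaning that some codimension one foliation on $X$ is regular along $D$ and tangent to it. The proof of Theorem~\ref{main} settles this outside case (b).

\begin{corollary}\label{leaf}
If \textup{(b)} does not hold, then $D$ is a compact leaf of a foliation on $X$.
\end{corollary}

Let $m$ be the order of $N$, and let $k$ be the Ueda type of $D$ \cite{ueda}, whose definition is recalled below. Neeman proved that (a) holds if $k>m$ (see \cite[Theorem 1.3]{clpt}), and the same short argument covers $k=m$. For $k\ge m$, Corollary~\ref{leaf} is contained in \cite[Theorem B]{clpt}. The substance of this paper is the range $k<m$, which is left open in \cite[\S1.2]{clpt}. There the cover in (c) is visible at first only near $D$, and we have to show that it is algebraic.

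We do so in three steps. Unless (b) holds, a cover of the formal neighborhood of $D$ carries two distinguished closed $1$-forms. Mixed Hodge theory shows that their wedge product is a rational $2$-form on $X$. The holonomy of the codimension two foliation defined by this $2$-form then forces a combination of the two $1$-forms to converge.

\section{The formal neighborhood}

Case (b) holds trivially when $n=2$, so we assume $n\ge3$. We begin with Neeman's argument.

\begin{lemma}\label{polar}
Suppose that $\cO_X(lD)$ is trivial on the subscheme $lD$ for some $l\ge1$. Then either $lD$ is a fiber of a morphism to $\PP^1$, or $lD=\varphi^*\Sigma$ for a morphism $\varphi$ from $X$ to a Serre pair.
\end{lemma}

\begin{proof}
Pull back the sequence $0\to\cO_X\to\cO_X(lD)\to\cO_{lD}\to0$ along the surjection $\cO_X\to\cO_{lD}$. This gives an extension $0\to\cO_X\to E\to\cO_X\to0$ and a surjection $E\to\cO_X(lD)$ which restricts on the subbundle $\cO_X$ to the equation of $lD$. If $E$ splits we get the morphism to $\PP^1$. Otherwise $E$ is the pullback of a nonsplit extension $V$ on the Albanese variety $A$, because $H^1(X,\cO_X)=H^1(A,\cO_A)$, and the surjection defines $\varphi$.
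\end{proof}

Let $U_0$ be a small tubular neighborhood of $D$, and let $U\to U_0$ be the cyclic covering of degree $m$ defined by $N$. Write $Y\subset U$ for the preimage of $D$, $I$ for its ideal, and $\sigma$ for a generator of the deck group. The bundle $I/I^2$ is trivial, and a generator $h$ satisfies $\sigma^*h=\zeta h$ for a primitive $m$-th root of unity $\zeta$. The \emph{Ueda type} $k$ is the supremum of the integers $l$ such that $h$ lifts to a section of $I/I^{l+1}$. By averaging, we take the lift to satisfy $\sigma^*h=\zeta h$ as well.

If $k\ge m$, then $h^{-m}$ is an invariant generator of $\cO_U(mY)/\cO_U$, and Lemma~\ref{polar} proves the theorem. \emph{From now on $k<m$}, so that $\zeta^k\ne1$.

Cover $Y$ by finitely many polydiscs $Y_a$. Along each, choose an equation $h_a$ of $Y$ lifting $h\in H^0(I/I^{k+1})$. The functions $h_a^{-k}-h_b^{-k}$ are holomorphic, and their restrictions to $Y$ define the Ueda class $u\in H^1(Y,\cO_Y)$. Up to a constant this is the obstruction to lifting $h$ further, so $u\ne0$. By Hodge theory $u$ is the conjugate of a holomorphic $1$-form $\alpha$, and $\sigma^*\alpha=\zeta^k\alpha$. Explicitly, if $s_a$ is a primitive of $\alpha$ on $Y_a$ and $\lambda_{ab}=s_a-s_b$, then $u$ is represented by the locally constant cocycle $\bar\lambda_{ab}$. After adjusting the $h_a$ we have $h_a^{-k}-h_b^{-k}\equiv\bar\lambda_{ab}$ modulo $I$. Hence
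\begin{equation}\label{diff}
h_a^j-h_b^j=-\tfrac jk\,\bar\lambda_{ab}\,h_b^{j+k}+\cdots,\qquad
\log(h_a/h_b)=-\tfrac1k\,\bar\lambda_{ab}\,h_b^{k}+\cdots,
\end{equation}
where the dots denote terms of higher order. We identify $I^j/I^{j+1}$ with $\cO_Y$ by means of $h^j$. A \emph{formal} function or form is one on the completion of $U$ along $Y$.

The next lemma is in the spirit of the cocycle computations in \cite[\S3]{clpt}.

\begin{lemma}\label{cup}
Let $j\ge1$ and $\beta\in H^0(Y,\Omega^1_Y)$. If the class $\bar\beta\in H^1(I^j/I^{j+1})$ lifts to $H^1(I^j/I^{j+k+1})$, then $\alpha\wedge\beta=0$.
\end{lemma}

\begin{proof}
Every class in $H^1(Y,\cO_Y)$ is represented by a locally constant cocycle $c_{ab}$, and by \eqref{diff} the cochain $c_{ab}h_a^i$ is a cocycle modulo $I^{i+k}$. Proceeding order by order, we can therefore represent the lift by
\[
\sum_{i=j}^{j+k-1}c^{(i)}_{ab}h_a^i+e_{ab}h_a^{j+k},
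\]
where the $c^{(i)}$ are locally constant cocycles and $c^{(j)}$ represents $\bar\beta$. The cocycle condition in order $j+k$ says that $\frac jk\bar\lambda_{ab}c^{(j)}_{bc}$ is the coboundary of $-e$. So $\bar\alpha\wedge\bar\beta=0$ in $H^2(Y,\cO_Y)$, and we conjugate.
\end{proof}

Case (b) will arise as follows.

\begin{lemma}\label{move}
Let $g:Y\to C$ be a fibration over a curve and $B\subset C$ a disc. Suppose there are formal functions $z,h$ along $g^{-1}(B)$ such that $z|_Y$ is a coordinate on $B$ and $h$ generates $I$. Then \textup{(a)} or \textup{(b)} holds.
\end{lemma}

\begin{proof}
We may assume that $z=h=0$ is a smooth fiber of $g$. The completion of $U$ along this fiber is smooth and proper over $R=\CC[[z,h]]$, and is finite over $X\times\operatorname{Spf}R$. By Grothendieck's existence theorem it is the completion of a scheme $W$ finite over $X_R$. The map $W\to X$ is dominant, since it induces isomorphisms on completed local rings at closed points, and the preimage of $D$ is $h=0$. Spreading out the generic fiber of $W\to\operatorname{Spec}R$, we see that a general point of $X$ lies on a complete subvariety of dimension $n-2$ disjoint from $D$.

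The nef reduction \cite{nefred} of $D$ is an almost holomorphic map $X\dashrightarrow S$ such that $D$ is numerically trivial on the general fiber, and every curve of degree zero through a very general point is contracted. So $1\le\dim S\le2$, and the general fiber misses $D$. If $\dim S=2$ we have (b). If $\dim S=1$ the map is a morphism with $D$ in a fiber, and Zariski's lemma gives (a).
\end{proof}

\begin{lemma}\label{pencil}
Suppose that $\alpha\wedge\beta=0$ for some $\beta\in H^0(Y,\Omega^1_Y)$ which is not a multiple of $\alpha$. Then \textup{(a)} or \textup{(b)} holds.
\end{lemma}

\begin{proof}
By the Castelnuovo--de Franchis theorem, $\alpha$ is pulled back by a map $g:Y\to C$ with connected fibers onto a curve of genus at least two. By Koll\'ar's theorems \cite{kollar}, the sheaf $R^1g_*\cO_Y$ is locally free and dual to $R^{n-3}g_*\omega_{Y/C}$, and
\begin{equation}\label{vanish}
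H^0(C,R^1g_*\cO_Y\otimes T_C)^*=H^1(C,R^{n-3}g_*\omega_Y\otimes\omega_C)=0.
\end{equation}
We prove by induction on $r\ge1$ that over any coordinate disc $(B,z)$ in $C$, the function $z$ lifts to $\cO/I^r$ and $h$ lifts to a section $h_B$ of $I/I^{r+1}$. When this holds, every section of $\cO/I^r$ or $I/I^{r+1}$ over $g^{-1}(B)$ is a polynomial in $h_B$ whose coefficients are holomorphic functions of $z$. In particular the lifts can be chosen compatibly as $r$ grows, and Lemma~\ref{move} applies. The case $r=1$ is clear, so we assume the statement for $r$.

The obstruction to lifting $z$ to $\cO/I^{r+1}$ is a section $\xi$ of $R^1g_*\cO_Y$ over $B$. For another lifted coordinate $z'=a(z,h_B)$ it is $\partial_za(z,0)\,\xi$, because $h_B$ is already defined modulo $I^{r+1}$. So the sections $\xi\otimes\partial_z$ glue, and they vanish by \eqref{vanish}. Thus $z$ lifts.

It remains to lift $h$ to $I/I^{r+2}$. If $r<k$ this can be done globally. If $r=k$ the obstruction is a multiple of $u$, which vanishes on $g^{-1}(B)$. Let $r>k$. We may assume that each $h_B$ lifts the global section $h$ of $I/I^{k+1}$. Then $h_B^{-k}-h_{B'}^{-k}$ is a cocycle on $C$ with values in $g_*(\cO/I^{r-k})$. The map $g_*(\cO/I^{r+1})\to g_*(\cO/I^{r-k})$ is surjective, and its kernel is a successive extension of copies of $\cO_C$, so has no $H^2$. After refining the cover, our cocycle therefore lifts to a cocycle $\phi_{BB'}$ with values in $g_*(\cO/I^{r+1})$.

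Cover each $g^{-1}(B)$ by open sets on which $h_B$ lifts to an equation $y_i$ of $Y$, and write $B=B(i)$. Then
\[
y_i^{-k}-y_j^{-k}-\phi_{B(i)B(j)}
\]
is a cocycle with values in $I^{r-k}/I^{r+1}$. Its leading class $\bar\gamma\in H^1(Y,\cO_Y)$ restricts on $g^{-1}(B)$ to $-k$ times the obstruction to lifting $h_B$. By Lemma~\ref{cup} we have $\alpha\wedge\gamma=0$. So $\gamma$ vanishes on the general fiber of $g$ and comes from $C$. The obstruction therefore vanishes.
\end{proof}

\emph{From now on we assume that $\alpha\wedge\beta=0$ implies $\beta\in\CC\alpha$.}

\begin{lemma}\label{forms}
The $h_a$ can be replaced by formal equations of $Y$ with these properties.
\begin{enumerate}
\item[(i)] The functions $F_a=h_a^{-k}$ satisfy $F_a-F_b=\bar\lambda_{ab}$. The form $dF=dF_a$ satisfies $\sigma^*dF=\zeta^{-k}dF$.
\item[(ii)] For each $\gamma\in H^0(Y,\Omega_Y^1)$ there is a formal meromorphic $1$-form $\tilde\gamma$, given along $Y_a$ by
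\[
\tilde\gamma=d\bigl(z_a+p(1/h_a)+c\log h_a\bigr).
\]
Here $z_a$ is a formal function with $dz_a|_Y=\gamma$, $p$ is a polynomial of degree less than $k$, and $c\in\CC$.
\item[(iii)] For $\gamma=\alpha$ we have $\sigma^*\tilde\alpha=\zeta^k\tilde\alpha$ and $c=0$. The functions $Z_a=z_a+p(1/h_a)$ satisfy $Z_a-Z_b=\lambda_{ab}$. We write $\tilde\alpha=dZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that any cocycle of formal functions vanishing on $Y$ is the coboundary of a cochain
\[
p(1/h_a)+c\log h_a+g_a,\qquad \deg p<k,\quad g_a|_Y=0.
\]
Indeed, suppose the cocycle vanishes to order $j\ge1$. By Lemma~\ref{cup} its leading class is a multiple of $u$. By \eqref{diff} we can cancel this class with the coboundary of a multiple of $h_a^{j-k}$ if $j\ne k$, or of $\log h_a$ if $j=k$. A further coboundary from $I^j$ then raises the order of vanishing. The process converges formally, which proves the claim.

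Applied to $h_a^{-k}-h_b^{-k}-\bar\lambda_{ab}$, the claim gives a closed formal form with leading term $d(h^{-k})$ whose local primitives differ by $\bar\lambda_{ab}$. Project it to the $\zeta^{-k}$-eigenspace of $\sigma^*$. This preserves the leading term and the class in $H^1(Y,\CC)$ defined by the differences of primitives. It kills the residue, since $\zeta^k\ne1$. So the new form has meromorphic primitives $F_a$ as in (i), and we put $h_a=F_a^{-1/k}$. These equations again satisfy \eqref{diff}, and $\sigma^*h\equiv\zeta h$ modulo $I^{k+1}$.

For (ii), extend local primitives of $\gamma$ arbitrarily. Their differences are locally constant modulo $I$, and we apply the claim to the remainder. For (iii), take $z_a|_Y=s_a$ and project to the $\zeta^k$-eigenspace. This preserves the shape in (ii), because changing $h_a$ by an element of $I^{k+1}$ changes $p(1/h_a)$ by an element of $I$. As before it kills the residue.
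\end{proof}

If $\alpha$ is pulled back by a fibration $g:Y\to C$ over a curve, then $dF$ and $dZ$ have single-valued primitives $F,Z$ over a general small disc in $C$. Lemma~\ref{move} then applies to $h=F^{-1/k}$ and $z=Z-p(1/h)$. \emph{So we may also assume that $\alpha$ is not pulled back from a curve.}

\section{A rational two-form}

The forms $dF$ and $dZ$ have opposite characters, so their product descends to a closed formal meromorphic $2$-form $\hat\omega$ along $D$.

\begin{lemma}\label{twoform}
The form $\hat\omega=dF\wedge dZ$ is the expansion of a rational $2$-form $\omega$ on $X$.
\end{lemma}

\begin{proof}
Let $\cL^\bullet=\Omega_X^\bullet(\log D)$ and $\cM^\bullet=\Omega_X^\bullet(*D)$. Both complexes compute the cohomology of $X-D$. We use the Hodge theory of \cite{deligne}.

We first match the polar part. It is a closed section of $\cM^2/\cL^2$, and the obstruction to lifting it to a closed section of $\cM^2$ is a class in $\mathbb H^3(X,\cL^{\ge2})$ which dies in $\mathbb H^3(X,\cM^\bullet)=H^3(X-D,\CC)$. The map between these groups is injective, by degeneration of the Hodge spectral sequence. So there is a closed rational form $\omega$, regular on $X-D$, such that $\eta=\omega-\hat\omega$ has logarithmic poles.

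Next we match one more order. Let $H=H^2(U_0-D)$. Since $\cL^\bullet(-D)$ is exact along $D$, the group $H$ is computed by $\cL^\bullet|_D$, and also by the complex of formal meromorphic forms. The $\sigma$-invariant form $dh/h$ gives a splitting
\[
\cL^\bullet|_D=\Omega_D^\bullet\oplus\tfrac{dh}h\wedge\Omega_D^{\bullet-1},
\]
and its class divided by $2\pi i$ is rational. So $H=H^2(D)\oplus H^1(D)(-1)$ is a sum of pure Hodge structures, with $F^2H=H^0(D,\cL^2|_D)$, and restriction $H^2(X-D)\to H$ is a morphism of mixed Hodge structures. Its image $J$ is therefore the sum of its $(p,q)$-components.

Now $[\hat\omega]+[\eta]$ lies in $J$. On $U-Y$ the forms $dF$ and $dZ$ have the classes of $\bar\alpha$ and $\alpha$, so $[\hat\omega]$ has type $(1,1)$. The class $[\eta]$ has only components of type $(2,0)$ and $(2,1)$. Hence $[\eta]\in J\cap F^2H$. By strictness it is the class of a global logarithmic $2$-form, and such a form is closed. Subtracting it from $\omega$, we arrange that $\eta$ is a formal section of $\cL^2(-D)$.

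We now show that $\eta=0$, working on $U$. For $i\ge1$, define the \emph{leading coefficient} of a closed local section $\mu$ of $I^i\Omega^2(\log Y)$ to be the residue of $h^{-i}\mu$, a local $1$-form on $Y$. If it vanishes, then $d\mu=0$ forces $\mu\in I^{i+1}\Omega^2(\log Y)$. For $\gamma\in H^0(Y,\Omega^1_Y)$ put
\[
\mu_a(i,\gamma)=h_a^{i-1}dh_a\wedge\tilde\gamma=h_a^{i-1}dh_a\wedge dz_a .
\]
This is closed, of order $i$, with leading coefficient $\gamma$. By Lemma~\ref{forms}(i), $h_a$ is a power series in $h_b$ with locally constant coefficients. So \eqref{diff} shows that $\mu_a(i,\gamma)-\mu_b(i,\gamma)$ has order $i+k$, with leading coefficient $-\frac{i+k}k\bar\lambda_{ab}\gamma$.

Suppose $\eta$ has order $j\ge1$ and leading coefficient $\gamma_j\ne0$. We find successively global forms $\gamma_j,\dots,\gamma_{j+k-1}$ such that
\[
\eta-\sum_{i=j}^{j+k-1}\mu_a(i,\gamma_i)
\]
has order $j+k$; at each earlier order the local leading coefficients agree on overlaps. In order $j+k$ they differ by $\frac{j+k}k\bar\lambda_{ab}\gamma_j$. Hence $\bar\alpha\wedge\gamma_j=0$ in $H^1(Y,\Omega^1_Y)$. Multiplying by $\alpha\wedge\bar\gamma_j$ and a power of a K\"ahler form and integrating, we get $\alpha\wedge\gamma_j=0$. So $\gamma_j$ is a nonzero multiple of $\alpha$. But the class of $\bar\alpha\wedge\alpha$ is not zero, a contradiction.
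\end{proof}

\section{Holonomy}

The next lemma is a two-variable relative of a theorem of Baker, \'Ecalle and Liverpool, according to which a formal flow tangent to the identity in $(\CC,0)$ converges if its convergent elements form a noncyclic group. The geometry of the proof was suggested by the description of neighborhoods of elliptic curves in \cite{ltv}.

\begin{lemma}\label{converge}
For some $\nu\in\CC$ with $|\nu|=1$, the form $\bar\nu\,dZ-\nu\,dF$ converges to a meromorphic form on a neighborhood of $Y$.
\end{lemma}

\begin{proof}
\emph{Step 1: transversals.} Pass to the universal covers $\tilde Y\subset\tilde U$. There $F$ and $Z$ are single-valued. So are the formal functions $h=F^{-1/k}$ and $z=Z-p(1/h)$, and $s=z|_{\tilde Y}$ is a primitive of $\alpha$. Let $\Lambda\subset\CC$ be the group of periods of $\alpha$. A deck transformation with period $\lambda$ adds $(\bar\lambda,\lambda)$ to $(F,Z)$.

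Write $\Lambda'$ for the closure of $\Lambda$. The image of $Y\to\CC/\Lambda'$ is open and compact, so $\CC/\Lambda'$ is compact. An open $\Lambda$-invariant subset of $\CC$ is $\Lambda'$-invariant, so $s$ is surjective. Since $\alpha$ does not come from an elliptic curve, $\Lambda$ is not discrete, and $\Lambda'$ contains a real line. The function $s$ has countably many critical values. The values that it takes only at critical points thus form a countable $\Lambda'$-invariant set, which must be empty.

Call a \emph{transversal} a germ of smooth surface in $\tilde U$ meeting $\tilde Y$ transversally along a curve which $s$ maps isomorphically to a disc. On it, $(z,h)$ are formal coordinates. By the last paragraph, every disc of some fixed radius has a transversal above it. Multiplying $h$ by a small positive constant multiplies $\alpha$, $F$ and $Z$ by a large one, so we may take this radius to be greater than $10$.

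Over the intersection of their discs, two transversals are identified by a formal map preserving $(z,h)$. We claim that this map converges. By Lemma~\ref{twoform} the form $-kh^{-k-1}dh\wedge dz$ converges. Near the points of $\tilde Y$ where $\alpha\ne0$, its kernel is a regular holomorphic foliation of codimension two. This foliation has the formal first integrals $z$ and $h$, and its leaves in $\tilde Y$ are contained in the fibers of $s$.

As $\alpha$ is not pulled back from a curve, the fibers of $s$ are connected, by Simpson's Lefschetz theorem \cite[Theorem 1]{simpson}. So the fiber over a noncritical value is a single leaf. Near such a value our formal map is a holonomy map, and converges. Any other point is the center of a small circle containing no critical values. The maximum principle, applied to the coefficients of the power series, gives convergence there too. This proves the claim.

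Composing with deck transformations, we see that for every $\lambda\in\Lambda$ the formal map of transversals which adds $(\bar\lambda,\lambda)$ to $(F,Z)$ converges. The difficulty is that its domain might shrink as $\lambda\to0$.

\emph{Step 2: coordinates.} Choose lattices $\Lambda_0\subset\Lambda$ and $\Gamma\supset\Lambda_0$ in $\CC$, with every point of $\CC$ within distance $\frac12$ of $\Gamma$. For $c\in\Gamma$ put
\[
h_c=(F-\bar c)^{-1/k},\qquad z_c=Z-c-p(1/h_c).
\]
Choose a transversal $T_c$ over the disc $|s-c|<10$, with holomorphic coordinates $(x,y)$ congruent to $(z_c,h_c)$ modulo $I^{5k+1}$. We make these choices for representatives of the finite set $\Gamma/\Lambda_0$, and transport them by deck transformations. On each $T_c$ put
\[
w=(w_1,w_2)=\bigl(y^{-k},\;x+p(1/y)\bigr),\qquad f=w_1-\bar w_2 .
\]
Then $w\equiv(F-\bar c,Z-c)$ modulo $y^{4k}$, and $|f|\sim|y|^{-k}$ as $y\to0$.

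For $v$ in a bounded subset of $\CC^2$ and $y$ small, define $\Phi_v(x,y)=(x',y')$ by
\[
y'=y(1+v_1y^k)^{-1/k},\qquad x'=x+v_2+p(1/y)-p(1/y').
\]
Then $w\circ\Phi_v=w+v$. Since $\deg p<k$, this map is holomorphic in $(v,x,y)$, also along $y=0$, and $x'=x+v_2+O(y)$.

When $d=c-c'$ satisfies $|d|\le4$, Step 1 gives a holomorphic transition map $\psi$ from $T_c$ to $T_{c'}$, defined along $|x|<6$, with
\begin{equation}\label{transition}
w\circ\psi=w+(\bar d,d)+E_\psi,\qquad E_\psi=O(y^{4k}).
\end{equation}
In particular $f\circ\psi-f=O(y^{4k})$. In coordinates only finitely many maps $\psi$ occur, and the inverse of one is another.

For $a\le3$ and large $R$, consider the neighborhood
\[
\Omega(a,R)=\{\,|x|<a:\ y=0\text{ or }|f|^2>R\,\}.
\]
Its slices $x=\text{const}$ are star-shaped about $y=0$.

For $\lambda\in\Lambda$ with $0<|\lambda|<\frac14$, let $\tau$ be the holomorphic germ on $T_c$ which adds $(\bar\lambda,\lambda)$ to $(F,Z)$, and put
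\[
\delta_c=w\circ\tau-w .
\]
This is holomorphic near the disc $|x|\le3$, $y=0$, where it equals $(\bar\lambda,\lambda)$. We have $\tau(P)=\Phi_{\delta_c(P)}(P)$, and $\tau$ commutes with the transition maps. We use the maximum norm on $\CC^2$.

\emph{Step 3: a uniform domain.} We claim that there is an $R_0$, independent of $\lambda$, such that every $\delta_c$ extends holomorphically to $\Omega(3,R_0)$ and satisfies $\|\delta_c\|\le4|\lambda|$ there. In this step $R\ge R_0$, where $R_0$ is large in terms of $p$ and the finitely many maps $\psi$. The constants $C$ depend only on the same data.

Suppose that all $\delta_c$ are holomorphic on $\Omega(3,R)$ and bounded there by $b\le1$. Let $P\in\Omega(1,R-1)$ have $y\ne0$, and write $f(P)=r\kappa$ with $r>0$ and $|\kappa|=1$. Consider the holomorphic disc
\[
P_t=\Phi_{v(t)}(P),\qquad v(t)=\Bigl(\kappa\bigl(t+\tfrac{t^2}{2r}\bigr),\ \bar\kappa t\Bigr),\qquad |t|\le1 .
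\]
It lies in the region $|x|<3$. Writing $t=t_1+it_2$ and using $r\ge2$, we have
\[
|f(P_t)|^2=\Bigl|r+t-\bar t+\tfrac{t^2}{2r}\Bigr|^2\ge r^2+t_1^2-t_2^2+\bigl(2-\tfrac1r\bigr)^2t_2^2\ge r^2+|t|^2 .
\]
So the boundary of the disc lies in $\Omega(3,R)$. The mean of $\delta_c(P_t)$ over $|t|=1$ is a real analytic function of $P$ on the connected set $\Omega(1,R-1)-\{y=0\}$. When $r^2>R$ the whole disc lies in $\Omega(3,R)$, and the mean equals $\delta_c(P)$. The mean is therefore holomorphic everywhere. Thus $\delta_c$ extends to $\Omega(1,R-1)$, with the same bound $b$.

Now let $P\in\Omega(3,R-\frac12)\subset T_c$. Choose $c'\in\Gamma$ with $|x(P)+c-c'|<\frac34$, and let $\psi$ be the transition map. By \eqref{transition} the point $Q=\psi(P)$ lies in $\Omega(1,R-1)$. Near $y=0$, the identity $\tau=\psi^{-1}\tau\psi$ reads
\[
\delta_c(P)=\delta_{c'}(Q)+E_{\psi^{-1}}\bigl(\Phi_{\delta_{c'}(Q)}(Q)\bigr)-E_{\psi^{-1}}(Q).
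\]
The right side makes sense for all such $P$ and $c'$. Different choices of $c'$ give the same value, because they agree near $y=0$ and the slices are connected. So $\delta_c$ extends to $\Omega(3,R-\frac12)$. The function $v\mapsto E_{\psi^{-1}}(\Phi_v(Q))$ is holomorphic and bounded by $CR^{-2}$ for $\|v\|\le2$. By Cauchy's estimate, the extension is bounded by $b(1+CR^{-2})$.

For a given $\lambda$, the hypothesis of this argument holds with $b=2|\lambda|$ and $R=R_0+j/2$ for some large integer $j$. We may take $R_0$ so large that
\[
\prod_{j\ge0}\bigl(1+C(R_0+j/2)^{-2}\bigr)\le2.
\]
Lowering $R$ by $\frac12$ at a time then proves the claim.

\emph{Step 4: the limit.} Choose nonzero periods $\lambda\to0$ with $\lambda/|\lambda|\to\nu$. By Step 3 and Montel's theorem, a subsequence of $\delta_c/|\lambda|$ converges on $\Omega(3,R_0)$. Coefficient by coefficient in $y$, the limit is $\xi(w)$, where $\xi$ is the formal vector field on $T_c$ with $\xi(F)=\bar\nu$ and $\xi(Z)=\nu$. Hence $\xi$ converges along $|x|<3$. By Lemma~\ref{twoform}, so does its contraction with $dF\wedge dZ$, which is $\bar\nu\,dZ-\nu\,dF$.

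By Step 1 this form converges on every transversal. Near a point where $\alpha\ne0$ it is the pullback of its restriction to a transversal under projection along the leaves, so it converges there. Convergence along the zero set of $\alpha$ follows again from the maximum principle.
\end{proof}

\section{Proof of Theorem 1}

To pass from convergent forms to rational ones we use the pseudoconcavity of divisors of finite Ueda type.

\begin{lemma}\label{hartogs}
Let $E$ be an algebraic vector bundle on $X$. Every holomorphic section of $E$ on a connected neighborhood of $D$ is rational.
\end{lemma}

\begin{proof}
For a smooth curve of self-intersection zero and finite Ueda type on a projective surface, this follows from theorems of Ueda; see \cite[Theorem 2.6]{clpt}. It applies to any smooth complete intersection surface $S\subset X$ transverse to $D$. Indeed, by the Lefschetz theorem $\alpha$ remains nonzero on the preimage of $S\cap D$ in $Y$, so $S\cap D$ has type $k$.

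Take local coordinates at a point of $D$ from a general linear projection $X\dashrightarrow\PP^n$. Near this point, each plane parallel to two of the axes is an open piece of such a surface $S$, and meets $D$. So the components of our section in a rational frame are rational in each variable separately. They are therefore rational \cite[Chapter IX]{bm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section 2 we may assume that $k<m$ and that Lemma~\ref{converge} applies. Let $\theta$ be the component of $\bar\nu\,dZ-\nu\,dF$ in the $\zeta^{-k}$-eigenspace of $\sigma^*$. After shrinking $U$, it is a closed meromorphic form on $U$. It has no residue, and its polar divisor is exactly $(k+1)Y$, since $dZ$ has a pole of order at most $k$.

Let $l$ be the order of $\zeta^k$. The tensor $\theta^{\otimes l}$ descends to $U_0$, and is rational by Lemma~\ref{hartogs}. If $t$ is a nonzero coefficient of $\theta$ in a rational frame of $\Omega^1_X$, it follows that
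\[
\theta=t\,\theta_0,\qquad t^l\in\CC(X),\qquad \sigma^*t=\zeta^{-k}t,
\]
where $\theta_0$ is a rational $1$-form on $X$. The normalization of $X$ in $\CC(X)(t)$ is a cyclic cover of degree $l$. Over $U_0$ it is the unramified cover $U/\langle\sigma^l\rangle$. Let $X'$ be a resolution which does not change the smooth locus, and let $\pi:X'\to X$ be the induced map.

The divisor $D'=\pi^*D$ is smooth and connected. The local primitives of $\theta$ along $D'$ have poles of order exactly $k$ and differ by constants, so they trivialize $\cO_{X'}(kD')$ on $kD'$. Moreover $kD'$ is not a fiber, since otherwise a $k$-th root of its equation would lift $h$ to all orders. Lemma~\ref{polar}, applied to $(X',D')$, now gives (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closed}]
Suppose first that a general point of $X$ lies on a curve disjoint from $D$. Degenerating these curves and using that $D$ is nef, we find an irreducible curve of degree zero through every point. Such a curve is disjoint from $D$ unless it lies in $D$, so the union is all of $X-D$. This covers (a), and (b) when $n\ge3$. On a surface, the curves of degree zero are finite in number unless they cover the surface \cite{totaro2,lo}.

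In case (c), write the class of $V$ as $\bar\beta$ with $\beta\in H^0(A,\Omega^1_A)$. The pair is pulled back from the quotient of $A$ by the largest abelian subvariety on which $\beta$ vanishes, so we may assume that this subvariety is zero. Then $G=\PP(V)-\Sigma$ contains no complete curve. Indeed, $V$ would split on the normalization of such a curve, so $\beta$ would vanish on its image in $A$ and on the abelian subvariety generated by that image.

Let $W$ be the image of $X'-\pi^{-1}(D)$ in $(X-D)\times G$. It is proper over each factor and surjects onto the first. A complete curve in $X-D$ is the image of one in $W$, and the latter lies in a fiber of $W\to G$. Conversely, these fibers are complete subvarieties of $X-D$. So the union of the complete curves is the image of the set of points of $W$ which are not isolated in their fiber over $G$. This set is closed, and so is its image.

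Finally, a variety of dimension at least two is not a countable union of curves. So a closed union of countably many curves is a finite union.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{leaf}]
If $k\ge m$, apply \cite[Theorem B]{clpt}. If $k<m$, then (a) fails, and the proof of Theorem~\ref{main} produces the rational form $\theta_0$. It is integrable because $\theta$ is closed. For a local equation $y$ of $Y$, the form $y^{k+1}\theta$ is holomorphic and generates the conormal bundle along $Y$. So the foliation defined by $\theta_0$ is regular along $D$ and tangent to it.
\end{proof}

\section{Remarks}

\subsection{The cyclic cover}
The cover in (c) cannot be omitted. Take a Serre pair over a simple abelian variety of dimension $n\ge3$. The complement of $\Sigma$ is an extension of $A$ by $\mathbb G_a$. Inversion in this group extends to $\PP(V)$, has finitely many fixed points, and acts by $-1$ on the trivializing section of the normal bundle of $\Sigma$.

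Let $X$ be a general very ample hypersurface in $\PP(V)/\pm1$, and let $D$ be its intersection with $\Sigma/\pm1$. Both are smooth. Here $m=2$, and $k=1$ by the Lefschetz theorem. Since $X-D$ contains no complete curves, neither (a) nor (b) holds. If $lD$ were the pullback of the section of a Serre pair, then $\cO_X(lD)$ would be trivial on $lD$. This would force $l$ to be even and $k\ge l$, which is impossible.

\subsection{A question}
We have used the smoothness of $D$ throughout: in the Hodge theory of $Y$, in Simpson's theorem, and in Lemma~\ref{hartogs}. We do not know whether it is necessary.

\begin{question*}
Let $D$ be a connected effective divisor, possibly singular or nonreduced, such that $\cO_D(D)$ is torsion. If neither (a) nor (b) holds, is a multiple of $D$ pulled back from a Serre pair after a generically finite cover?
\end{question*}

\end{document}
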